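\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lemABC}{Lemma}
\renewcommand{\thelemABC}{\Alph{lemABC}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
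\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\VS}{\mathrm{VSing}}
\newcommand{\SH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Degree-free bounds for obstructions to the integral Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the variational Hodge conjecture, Cadoret and Pirutka bounded the obstruction to the integral Tate conjecture at the points of bounded degree of a one-parameter family. Under a stronger variational statement, implied by the standard conjecture of Lefschetz type, we bound the obstruction on infinitely many Hodge loci at once, over any base. For curves, the bound then depends only on the degree of the field of constants of the point. It holds at all points if the family is sufficiently transcendental, or satisfies the Zilber--Pink conjecture. We also obtain the Cadoret--Pirutka conjecture for families over Shimura surfaces and Siegel threefolds. For fibre powers of abelian surfaces and of curves of genus $2$ the result is unconditional.

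\begin{center} 2020 \textit{Mathematics Subject Classification.} Primary: 14C25; Secondary: 14C30, 14D07, 14G35.\end{center}
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $k$ is a finitely generated field of characteristic $0$, and $(-)_\infty$ is base change along a fixed embedding $\infty:k\hookrightarrow\C$. A \emph{cover} is a connected finite \'etale cover. A \emph{variation} is a polarizable variation of $\Z$-Hodge structures of weight $0$. It is of \emph{K3 type} if $h^{1,-1}=1$ and $h^{p,-p}=0$ for $p>1$. We fix a codimension $i\geq 0$.

\subsection{The obstruction}
For a smooth projective complex variety $Y$, set
$$\Ob(Y):=\big|\mathrm{coker}[\mathrm{CH}^i(Y)\to \SH^{2i}(Y,\Z(i))]_{\rm tors}\big|.$$
If $Y$ satisfies the Hodge conjecture, this is the index of the algebraic classes among the integral Hodge classes. If $Y$ comes from $k$, the $\ell$-primary part of $\Ob(Y)$ is the order $\widetilde{\Ob}_{\Z_\ell}$ of the torsion subgroup of the $\Z_\ell$-Tate classes modulo algebraic classes \cite[\S\S1.1, 3.1]{CP}. Thus $\Ob(Y)$ does not depend on $\infty$, and it records the obstructions to the integral Tate conjecture at all primes.

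\subsection{Families}
Let $f:X\to S$ be a smooth projective morphism, where $S$ is a smooth geometrically connected $k$-variety. For $s\in S$, let $\Ob_s=\prod_\ell\widetilde{\Ob}_{\Z_\ell,s}$ be the obstruction of $X_s$. Write $|S|$ for the set of closed points and $|S|^{\leq d}$ for those of degree at most $d$ over $k$. A bound on $\Ob_s$ amounts to a bound on each $\widetilde{\Ob}_{\Z_\ell,s}$ which equals $1$ for $\ell\gg0$. So the conjecture of Cadoret and Pirutka \cite[Conj.~1]{CP} reads as follows.

\begin{conjecture}\label{Conj}
For every $d\geq1$, $\Ob_s$ is bounded on $|S|^{\leq d}$.
\end{conjecture}

\noindent Their main theorem assumes the variational Hodge conjecture $\VS(f_\infty,i)$: after any sufficiently large finite base change, a monodromy invariant rational class of degree $2i$ which is algebraic on one fibre comes from a cycle on the total space.

\begin{fact}[{\cite[\S1.2.1]{CP}}]\label{CP}
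If $S$ is a curve and $\VS(f_\infty,i)$ holds, then so does Conjecture \ref{Conj}.
\end{fact}

\noindent The proof bounds $\Ob_s$ at the Galois generic points, and discards the other points of $|S|^{\leq d}$, which are finite in number by \cite{CT}. This second step causes both the dependence on $d$ and the restriction to curves. In higher dimension it would require the sparsity conjecture of \cite{Ca}. Here we bound the obstruction at non-generic points directly.

\subsubsection{The variational hypothesis}
Let $g:Y\to T$ be smooth and projective, with $T$ a smooth connected complex variety. Monodromy acts semisimply on $\SH^*(Y_t,\Q)$, so there is a unique equivariant projector $\alpha\mapsto\alpha^\natural$ onto the invariants. We use the following averaged form of the variational Hodge conjecture.
\begin{quote}
$\AV^0(g)$\quad If $t\in T(\C)$ and $\alpha\in\SH^*(Y_t,\Q)$ is algebraic, then the flat section $\alpha^\natural$ is algebraic on every fibre.
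\end{quote}
By the theorem of the fixed part, this follows from the Hodge conjecture for the fibres. It also follows from the standard conjecture of Lefschetz type. Indeed, the image and the kernel of $\natural$ are the image of restriction from, and the kernel of the Gysin map to, a smooth compactification of $Y$. Hence $\alpha^\natural$ is motivated on every fibre \cite[Thms.~0.4, 0.5]{An96}.

Let $\AV(g)$ be the statement that $\AV^0(Y\times_TA\to T')$ holds for every morphism $T'\to T$ from a smooth connected variety and every abelian scheme $A\to T'$. A \emph{model} of $f$ is a spreading out $\mathcal X\to\cS\to\cB$ of $X\to S\to\mathrm{Spec}(k)$ to smooth integral $\Q$-varieties, with $\mathcal X\to\cS$ smooth and projective. We write $\AV(f)$ if $\AV$ holds over the components of $\cS_\C$ for some model. It implies $\VS(f_\infty,i)$, by spreading out a cycle from the geometric generic fibre and taking its trace.

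\subsubsection{Curves}
For a complex family $X\to T$, let $\cV$ be the variation formed by the groups $\SH^{2i}(X_t,\Z(i))$ modulo torsion, and let $D$ be its Mumford--Tate domain. For $t\in T(\C)$, let $c(t)$ be the codimension in $D$, at the period of $t$, of the locus where all the Hodge classes of $\cV_t$ remain Hodge. If $T$ is a curve, the points with $c(t)\geq2$ are atypical, and the Zilber--Pink conjecture \cite{BKU} predicts that there are finitely many of them.

On a cover where the algebraic monodromy group is connected, each $\Q$-simple factor of its Lie algebra defines a subvariation of $\End(\cV)$. We call the period maps of these subvariations the \emph{partial period maps}. Finally, for $s\in|S|$, let $e(s)$ be the degree of the number field formed by the elements of $k(s)$ that are algebraic over $\Q$.

\begin{thmABC}\label{ThA}
Assume that $S$ is a curve and that $\AV(f)$ holds.
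\begin{enumerate}
\item For every $e\geq1$, $\Ob_s$ is bounded on $\{s\in|S| : e(s)\leq e\}$.
\item If every partial period map of a model of $f$ has image of dimension at least $2$, then $\Ob_s$ is bounded on all of $|S|$.
\item If $c(t)\leq1$ for all but finitely many $t\in S_\infty(\C)$, as the Zilber--Pink conjecture predicts, then $\Ob_s$ is bounded on all of $|S|$.
\end{enumerate}
If no irreducible factor of the Mumford--Tate domain of the model is a ball or a domain of type {\rm IV}, then {\rm(1)} and {\rm(2)} hold under $\VS(f_\infty,i)$ alone.
\end{thmABC}

\noindent Since $e(s)$ is bounded on $|S|^{\leq d}$, part (1) contains the conclusion of Fact \ref{CP}. When $k$ is not a number field it covers points of arbitrarily large degree. In (2) and (3), neither the bound nor the set of bad primes depends on $d$. Part (2) applies for instance to the fibre powers of a generic pencil of quartic surfaces, where the non-generic points are dense.

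\subsubsection{Hodge loci}
Theorem \ref{ThA} rests on a geometric result valid over any base. Let $\cU$ be a variation of K3 type on $T$. Call $t\in T(\C)$ a \emph{Noether--Lefschetz point for $\cU$} if every element of the generic Mumford--Tate Lie algebra of $\cV\oplus\cU$ that kills the Hodge classes of $\cU_t$ also kills those of $\cV_t$.

\begin{thmABC}\label{ThB}
Let $g:X\to T$ be a smooth projective morphism to a smooth connected complex variety, and assume $\AV(g)$. Then $\Ob(X_t)$ is bounded
\begin{enumerate}
\item on the set of all $t\in T(\C)$ with $c(t)\leq1$;
\item on the set of all Noether--Lefschetz points for a given variation of K3 type.
\end{enumerate}
\end{thmABC}

\noindent The case $c(t)=0$ corresponds to the generic points of \cite{CP}. Part (2) allows Hodge loci of any codimension. For a fibre power of a family of K3 surfaces, Fact \ref{Zarhin} below shows that it covers every fibre whose transcendental lattice has only the generic endomorphisms, whatever its Picard number.

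\subsubsection{Bases of higher dimension}
Theorem \ref{ThB} and its proof give cases of Conjecture \ref{Conj}, including over number fields, in which the non-generic points of bounded degree are not known to be sparse.

\begin{thmABC}\label{ThC}
Let $S$ have any dimension and assume $\AV(f_\infty)$. Let $(G',D')$ be a Shimura datum with $\dim D'\leq2$, or the Siegel datum of $\mathrm{GSp}_4$. Suppose that on a cover $T\to S_\infty$ the variation $\cV_\Q$ is induced by a representation of $G'$ and a morphism $\varphi$ from $T$ to a Shimura variety of $(G',D')$. Then $\Ob(X_t)$ is bounded on the set of $t\in T(\C)$ such that $\varphi(t)$ is not a CM point, and Conjecture \ref{Conj} holds. If $S$ is a curve, $\Ob_s$ is bounded on all of $|S|$.
\end{thmABC}

\begin{corollary}\label{Cor}
Let $X\to S$ be a fibre power of an abelian scheme of relative dimension $2$, or of a smooth projective family of curves of genus $2$. Then Conjecture \ref{Conj} holds unconditionally, in every codimension. If $S$ is a curve, $\Ob_s$ is bounded on all of $|S|$.
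\end{corollary}

\noindent For $i=2$, $\Ob(Y)$ is the order of the quotient of $\SH^3_{nr}(Y,\Q/\Z(2))$ by its maximal divisible subgroup \cite[Thm.~3.7]{CTV}, so all these bounds apply to that group.

\begin{remark}
Conjecture \ref{Conj} remains open in general. We do not remove the variational hypothesis from Fact \ref{CP}, and $\AV$ asks for more than $\VS$. For an arbitrary family over a curve over a number field, independence of $d$ is only reduced to the Zilber--Pink conjecture. We do not know whether $\Ob(X_t)$ is always bounded on all of $T(\C)$.
\end{remark}

\subsection{Related work}
Transporting the Lefschetz $(1,1)$ theorem through the Kuga--Satake construction is an idea of Andr\'e \cite{An96b}, building on Deligne \cite{De}; see also \cite{Mo}. Our concern is to control denominators uniformly over infinitely many Hodge loci. For this we use that covariants keep their rank on isotropic subspaces. This phenomenon goes back to Kostant \cite{Ko} and, for several vectors, to the Stiefel harmonics of \cite{Ge}. Lemma \ref{Divisors} is a case of the geometric Zilber--Pink theorem of \cite{BKU}, which we prove in the form needed. Applying such a statement to a model over $\Q$ is a known device, used for instance in \cite{BD}.

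$$***$$

\noindent Section \ref{Sec:Strategy} reduces the boundedness of the obstruction to a property of pairs of Lie algebras. Section \ref{Sec:K3} verifies this property for orthogonal and linear pairs, shows that Hodge loci of codimension one give rise to no other pairs, and proves Theorem \ref{ThB}. Theorems \ref{ThA} and \ref{ThC} are deduced in Section \ref{Sec:Arith}.

\section{Cycle classes in families and strategy}\label{Sec:Strategy}

\subsection{Notational conventions}\label{Sec:Not}
Let $X\to T$ be as in Theorem \ref{ThB}. Using paths, identify the fibres of $\cV$ with one lattice $V_\Z$ and put $V=V_\Z\otimes\Q$. We do the same for other variations. Let $V^a_t\subset V_\Z$ be the image of $\mathrm{CH}^i(X_t)$. The integral cohomology of $X_t$ does not depend on $t$. So, to bound $\Ob(X_t)$ on a set $\Sigma$, it suffices to find $b\geq1$ with
\begin{equation}\label{Goal}
b\,(V_\Z\cap\Q V^a_t)\subset V^a_t\qquad(t\in\Sigma).
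\end{equation}
We may always replace $T$ by a cover.

Let $G$ be the generic Mumford--Tate group of $\cV$ and $\fg$ its Lie algebra. For $x\in D$, let $E_x\in\fg_\C$ act by $p$ on $V^{p,-p}_x$. The Mumford--Tate Lie algebra $\fg_x$ at $x$ is the smallest rational subalgebra whose complexification contains $E_x$. The algebraic monodromy group has Lie algebra a semisimple ideal $\fm\subset\fg$, and $\fg=\fm+\fg_t$ for every $t\in T(\C)$; see \cite{An92,GGK}. Let $w$ be a tuple spanning the Hodge classes of $V$ at $t$, and let $\fa\subset\fg$ be its annihilator. Then
\begin{equation}\label{c}
c(t)=\dim\fg_\C/(F^0\fg_\C+\fa_\C)=\dim(\fg_\C w \bmod F^0)=\dim(\fm_\C w\bmod F^0).
\end{equation}

\subsection{The main Lemmas}
The first lemma says that integral algebraicity can be transported along maps which are merely monodromy equivariant.

\begin{lemABC}\label{LemA}
Let $a:A\to T$ be an abelian scheme, $\cW\subset R^2a_*\Z(1)$ a subvariation and $m_0\geq0$. Assume $\AV^0(A^m\times_TX\to T)$ for $m\leq m_0$. Let $\Psi_m$ be the group of monodromy equivariant maps $W_\Z^{\otimes m}\to V_\Z$. There is $b_1\geq1$ with the following property. Let $t\in T(\C)$ and let
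$$\alpha=\sum_j\psi_j(\nu_j)\in\Q V^a_t,$$
where $\psi_j\in\Psi_{m_j}$, $m_j\leq m_0$, and $\nu_j$ is a tensor product of $m_j$ integral Hodge classes of $\cW_t$. Then $b_1\alpha\in V^a_t$.
\end{lemABC}

\begin{proof}
Fix polarizations of $\cV$ and $R^2a_*\Z(1)$. Write $\langle\,,\rangle$ for them and for the induced polarizations of $\mathcal H_m=\Hom(\cW^{\otimes m},\cV)_\Q$. These forms are flat, and positive definite on rational Hodge classes. Extending maps by zero on the orthogonal of $\cW^{\otimes m}$ makes $\mathcal H_m$ a direct summand of the relative cohomology of $A^m\times_TX$. Let $\Phi_m\subset\Psi_m\otimes\Q$ be the subspace of elements that are rationally algebraic on every fibre. It consists of Hodge classes, so there is an orthogonal projection $p:\Psi_m\otimes\Q\to\Phi_m$.

The groups $p(\Psi_m)$, $m\leq m_0$, are finitely generated. Choose $b_1$ such that every element of $b_1p(\Psi_m)$ is the class of an integral cycle on the geometric generic fibre. By specialization \cite[\S20.3]{Fu}, it is the class of an integral cycle on every fibre. By the Lefschetz $(1,1)$ theorem, $\nu_j$ is the class of a product of divisors. Hence $b_1p(\psi_j)(\nu_j)\in V^a_t$. It remains to prove the vanishing of
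$$\beta:=\alpha-\sum_jp(\psi_j)(\nu_j)=\sum_j\psi'_j(\nu_j),\qquad\psi'_j:=\psi_j-p(\psi_j).$$

We have $\beta\in\Q V^a_t$. The element $\gamma_j:=\langle\nu_j,-\rangle\beta$ of $\mathcal H_{m_j,t}$ is the exterior product of $\beta$ with $m_j$ Hodge classes of degree $2\dim A_t-2$ on $A_t$. These are algebraic by hard Lefschetz and the $(1,1)$ theorem. So $\gamma_j$ is algebraic, and $\gamma_j^\natural\in\Phi_{m_j}$ by assumption. Since $\psi'_j$ is invariant and orthogonal to $\Phi_{m_j}$,
$$\langle\beta,\beta\rangle=\sum_j\langle\gamma_j,\psi'_j\rangle=\sum_j\langle\gamma_j^\natural,\psi'_j\rangle=0.$$
As $\beta$ is a Hodge class, $\beta=0$.
\end{proof}

\subsubsection{Tame pairs}\label{Sec:Tame}
In the rest of this section $\fg$ is any reductive Lie algebra, and modules are finite dimensional and semisimple. We first work over $\C$. For $\fg$-modules $W,P$ and a subspace $N\subset W$, set
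$$P(N):=\sum_{m\geq0}\Hom_\fg(W^{\otimes m},P)(N^{\otimes m})\subset P.$$
Let $G^{sc}$ be the simply connected group with Lie algebra $[\fg,\fg]$, and let $\fh\subset\fg$ be a subalgebra. A \emph{limit} of $W^\fh$ is a point in the closure of its $G^{sc}$-orbit in the Grassmannian of $W$. Equivalently, it is the reduction modulo $\tau$ of $W[[\tau]]\cap\gamma\, W^\fh((\tau))$ for some $\gamma\in G^{sc}(\C((\tau)))$. We say that $(\fg,\fh)$ is \emph{$W$-tame} if
$$\dim P(N)\geq\dim P^\fh$$
for every module $P$ and every limit $N$ of $W^\fh$. Two properties follow from the definition.
\begin{itemize}
\item[a)] If $W$ embeds in a direct sum of copies of $W'$, a $W$-tame pair is $W'$-tame.
\item[b)] The product of a $W_1$-tame pair and a $W_2$-tame pair is $(W_1\oplus W_2)$-tame.
\end{itemize}
Indeed, the limit along a given $\gamma$ commutes with direct sums, and the irreducible modules of a product are tensor products. Since $(\fg,\fg)$ is $0$-tame, b) lets us divide by an ideal of $\fg$ which lies in $\fh$ and acts trivially on $W$.

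\begin{lemABC}\label{LemB}
Let $\fg$ be reductive over $\Q$, and let $W,V$ be $\fg$-modules with lattices $W_\Z,V_\Z$. Let $(\fg_\C,\fh_0)$ be $W_\C$-tame. Write $\Psi^\fg_m$ for the group of $\fg$-linear maps sending $W_\Z^{\otimes m}$ to $V_\Z$. There are $m_0,b_2\geq1$ such that, for every rational subalgebra $\fh$ which is $G^{sc}(\C)$-conjugate to $\fh_0$,
$$b_2\,(V_\Z\cap V^\fh)\subset\sum_{m\leq m_0}\Psi^\fg_m\big((W_\Z\cap W^\fh)^{\otimes m}\big).$$
\end{lemABC}

\begin{proof}
Put $r=\dim V_\C^{\fh_0}$; we may assume $r>0$. Each primitive sublattice $W_\Z\cap W^\fh$ is a $\Z$-point of a Grassmannian of $W_\Z$. Let $\mathcal P$ be the Zariski closure of all these points and $\mathcal N$ its tautological bundle. Every complex point of $\mathcal P$ is a limit of $W_\C^{\fh_0}$. Consider the evaluation map
$$\bigoplus_{m\leq m_0}\Psi^\fg_m\otimes\mathcal N^{\otimes m}\longrightarrow V_\Z\otimes\mathcal O_{\mathcal P},$$
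and let $\mathcal P_{m_0}\subset\mathcal P$ be the closed subscheme defined by its minors of size $r$. These subschemes decrease with $m_0$, and by tameness no complex point lies in all of them. So for some $m_0$ the generic fibre of $\mathcal P_{m_0}$ is empty, and an integer $b_2\geq1$ vanishes on $\mathcal P_{m_0}$.

Pull back along the $\Z$-point attached to $\fh$. The evaluation map lands in $V_\Z\cap V^\fh$, a primitive sublattice of rank $r$. The index of its image is the greatest common divisor of the minors of size $r$, and this divides $b_2$.
\end{proof}

\noindent Together, the two lemmas give (\ref{Goal}) with $b=b_1b_2$ in the following situation.

\begin{proposition}\label{Criterion}
Let $A$ and $\cW$ be as in Lemma \ref{LemA}, and assume $\AV^0(A^m\times_TX\to T)$ for all $m$. Let a reductive $\Q$-Lie algebra $\fg$ act on $W$ and $V$ so that all $\fg$-linear maps $W^{\otimes m}\to V$ are monodromy equivariant. Let $\Sigma\subset T(\C)$, and suppose given subalgebras $\fh_t\subset\fg$, $t\in\Sigma$, such that
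\begin{enumerate}
\item $W^{\fh_t}$ consists of Hodge classes at $t$, and $V^a_t\subset V^{\fh_t}$;
\item the pairs $(\fg,\fh_t)_\C$ are $W_\C$-tame and fall into finitely many conjugacy classes.
\end{enumerate}
Then $\Ob(X_t)$ is bounded on $\Sigma$.\qed
\end{proposition}

\section{Variations of K3 type}\label{Sec:K3}

\subsection{Orthogonal and linear pairs}
Write $P_\lambda$ for the irreducible module of highest weight $\lambda$. The Cartan product $P_\lambda\otimes P_\mu\to P_{\lambda+\mu}$ has no zero divisors, since it is multiplication of sections on a flag variety. For a partition $\mu$ with at most $r$ parts, let $\mathbb S_\mu$ be the corresponding irreducible $\gl_r$-module. Iterating the interlacing rules \cite[\S8.1]{GW} gives the following; compare \cite{Ge}.

\begin{fact}\label{Branching}
Let $1\leq r\leq n$.
\begin{enumerate}
\item For $n\geq2$, an $\so_{n+r}$-module $P_\lambda$ has nonzero $\so_n$-invariants if and only if $\lambda=(\lambda_1,\dots,\lambda_r,0,\dots,0)$ with integer entries. The invariants then have dimension $\dim\mathbb S_{(\lambda_1,\dots,\lambda_{r-1},|\lambda_r|)}$. Here $\lambda_r<0$ is possible only if $r=n$.
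\item A $\gl_{n+r}$-module $P_\lambda$ has nonzero $\gl_n$-invariants if and only if $\lambda=(\mu_1,\dots,\mu_r,0,\dots,0,-\mu'_r,\dots,-\mu'_1)$ for partitions $\mu,\mu'$. The invariants then have dimension $\dim\mathbb S_\mu\cdot\dim\mathbb S_{\mu'}$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{Tame}
Let $r\geq0$ be arbitrary and $U=\C^{n+r}$.
\begin{enumerate}
\item For $n\geq2$, the pair $(\so_{n+r},\so_n)$ is $\bigwedge^\bullet U$-tame.
\item For $n\geq1$, the pair $(\gl_{n+r},\gl_n)$ is $(U\oplus U^\vee)$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $W=\bigwedge^\bullet U$, and let $N$ be the limit of $W^\fh$ along $\gamma$. It contains the reduction of $\mathcal N:=U[[\tau]]\cap\gamma\,U^\fh((\tau))$.

We first reduce to the case where this reduction is totally isotropic. Diagonalizing the quadratic form, write $\mathcal N=\mathcal N_0\perp\mathcal N_1$, with $\mathcal N_0$ unimodular and the form divisible by $\tau$ on $\mathcal N_1$. Let $N_0$ and $I$ be their reductions. Nondegenerate subspaces form an open orbit in the Grassmannian. So, multiplying $\gamma$ on the left by an element congruent to $1$ modulo $\tau$, we may assume $\mathcal N_0=N_0[[\tau]]$. Put $U_1=N_0^\perp$ and $\fg_1=\so(U_1)$. Then $\gamma\fh\gamma^{-1}$ is the annihilator of $\mathcal N_1$ in $\fg_1((\tau))$.

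For every $\fg$-module $Q$ we have $Q^{\fg_1}=Q(N_0)$. Indeed, an orthonormal basis of $N_0$ has a closed $\mathrm{Spin}(U)$-orbit in $U^{\dim N_0}$, with connected stabilizer $\mathrm{Spin}(U_1)$. A vector of $Q^{\fg_1}$ defines an equivariant morphism from this orbit to $Q$, which extends to an equivariant polynomial map by complete reducibility. Apply this to $Q=\Hom(W^{\otimes m},P)$. As $N_0\subset N$, we find that $P(N)$ contains the image of $N^{\otimes m}$ under every $\fg_1$-linear map $W^{\otimes m}\to P$. We may therefore replace $U$ by $U_1$.

Now $I\subset N$ is totally isotropic of dimension $r$, so $r\leq n$. The case $r=0$ is clear. Otherwise we may take $P=P_\lambda$ as in Fact \ref{Branching}, for a Borel subalgebra adapted to a basis $u_1,\dots,u_r$ of $I$. Suppose $\lambda_r\geq0$. A suitable tensor product of vectors $u_1\wedge\dots\wedge u_j$ is a highest weight vector of weight $\lambda$ in some $I^{\otimes m}$. So $P_\lambda(I)$ contains the highest weight vector of $P_\lambda$. It is stable under the stabilizer of $I$, hence contains a copy of $\mathbb S_\lambda$. This is the required inequality.

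Suppose $\lambda_r=-j<0$, so that $r=n$. Write $\lambda=\mu+j\omega$, where $\omega=(1,\dots,1,-1)$ and $\mu_r=0$. The module $P_\omega$ is a summand of $\bigwedge^rU$ with nonzero $\fh$-invariants. Hence $N$ contains a nonzero $z\in P_\omega$. Cartan multiplication by $z^j$ embeds $P_\mu(I)$ in $P_\lambda(N)$. Since $\dim\mathbb S_\mu=\dim\mathbb S_{(\lambda_1,\dots,\lambda_{r-1},j)}$, we are done.

(2) Here $\gamma$ gives primitive submodules of $U[[\tau]]$ and $U^\vee[[\tau]]$, both of rank $r$. Put the pairing between them in Smith normal form. Its unimodular part can be made constant and removed as in (1). One uses the closed $\mathrm{GL}(U)$-orbit of a pair of dual bases, noting that an irreducible module with nonzero $\gl_n$-invariants has integral weights and so integrates to $\mathrm{GL}(U)$. We are left with a limit containing subspaces $I\subset U$ and $I'\subset U^\vee$ of dimension $r$ which are orthogonal to each other. Thus $r\leq n$. Choose a Borel subalgebra stabilizing both. For $\lambda$ as in Fact \ref{Branching}, the space $P_\lambda(I\oplus I')$ contains the highest weight vector and is stable under $\gl(I)\times\gl(I')$. So it contains $\mathbb S_\mu\otimes\mathbb S_{\mu'}$.
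\end{proof}

\subsection{Noether--Lefschetz points}
We recall two classical results.

\begin{fact}[{\cite{Za}}]\label{Zarhin}
Let $U$ be a polarized rational Hodge structure of K3 type without nonzero Hodge classes. Then $K=\End(U)$ is a totally real field or a CM field. In the first case $\dim_KU\geq3$ and the Mumford--Tate Lie algebra is the orthogonal algebra $\so_K(U)$. In the second it is the unitary algebra $\mathfrak u_K(U)$.
\end{fact}

\begin{fact}[{\cite[\S\S4--6]{De}}]\label{KS}
Let $\cU$ be a variation of K3 type on $T$. After passing to a cover, there are an abelian scheme $a:A\to T$ and an embedding of variations $\bigwedge^\bullet\cU\hookrightarrow R^2a_*\Z(1)$.
\end{fact}

\noindent To obtain this form, apply the Kuga--Satake construction to $\cU\oplus\Z$. Its even Clifford algebra is rationally $\bigwedge^\bullet\cU$, and embeds in the endomorphisms of the relative $\SH^1$ of an abelian scheme $A_0$. Take $A=A_0\times_TA_0^\vee$.

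\begin{proof}[Proof of Theorem \ref{ThB} (2)]
Let $\fg$ be the generic Mumford--Tate Lie algebra of $\cV\oplus\cU$. Passing to a cover, we may assume that monodromy lies in the corresponding group and that Fact \ref{KS} applies. Removing the constant Hodge classes, we may assume $U^\fg=0$. By Fact \ref{Zarhin}, $\fg$ acts on $U$ through a surjection onto $\so_K(U)$ or $\mathfrak u_K(U)$.

Let $t$ be a Noether--Lefschetz point, $N_t\subset U$ the space of Hodge classes at $t$, and $\fh_t\subset\fg$ its annihilator. Put $\cW=\bigwedge^\bullet\cU$. As $E_t\in\fh_{t,\C}$, the space $W^{\fh_t}$ consists of Hodge classes. By assumption $V^a_t\subset V^{\fh_t}$. The space $N_t$ is a nondegenerate $K$-subspace. Its orthogonal contains $U^{1,-1}\oplus U^{-1,1}$, so it has $K$-dimension $n\geq2$ in the orthogonal case and $n\geq1$ in the unitary case. Modulo the kernel of the action on $U$, the pair $(\fg,\fh_t)_\C$ is thus a product of pairs as in Proposition \ref{Tame}. It is $W_\C$-tame by \ref{Sec:Tame}, and its conjugacy class depends only on $n$. Proposition \ref{Criterion} applies.
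\end{proof}

\subsection{Hodge loci of codimension one}
If $c(t)=0$, the Hodge classes at $t$ are fixed by $G$. On a cover where monodromy lies in $G$, Lemma \ref{LemA} with $m_0=0$ bounds $\Ob(X_t)$ at these points. So Theorem \ref{ThB} (1) follows from Theorem \ref{ThB} (2) and the next statement.

\begin{proposition}\label{Codim1}
On a cover of $T$ there are finitely many variations of K3 type such that every $t$ with $c(t)=1$ is a Noether--Lefschetz point for one of them.
\end{proposition}

\begin{proof}
Let $L\subset\C$ be a Galois number field splitting $G$. For a CM field $K$ and an embedding $\iota:K\to L$, let $K_\iota$ be the Hodge structure on $K$ of type $(1,-1)$ at $\iota$, $(-1,1)$ at $\bar\iota$, and $(0,0)$ elsewhere. Add these finitely many constant variations to $\cV$. This changes neither $D$ nor the Hodge classes, and $G$ still splits over $L$.

\medskip\noindent\emph{Step 1: the normal space.}
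Let $c(t)=1$, let $x\in D$ be the period of $t$, and let $\fa$ be as in (\ref{c}). Let $D_\fa$ be the connected component through $x$ of $\{y\in D:E_y\in\fa_\C\}$. It is a Mumford--Tate subdomain of codimension one. Let $x'\in D_\fa$ be very general and put $\fh=\fg_{x'}\subset\fa$. Then $E_y\in\fh_\C$ for all $y\in D_\fa$, and $D_\fa$ is homogeneous under the real group of $\fh$. A rational ideal of $\fg$ containing $\fh$ contains all the $E_y$, $y\in D$, after complexification. So $\fh$ generates $\fg$ as an ideal.

At $x'$, the Hodge structure $\fq=\fg/\fh$ satisfies $\dim\fq_\C/F^0=1$. We claim that it is of K3 type. Otherwise $\fg^{-1,1}_y\subset\fh_\C$ for all $y\in D_\fa$, so the horizontal distribution is tangent to $D_\fa$. A local equation of $D_\fa$ then satisfies a homogeneous linear differential equation along any horizontal path, so such a path starting in $D_\fa$ stays there. The lifted period map would land in $D_\fa$, giving $\fg=\fa$, a contradiction.

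The kernel $\fn$ of the action of $\fh$ on $\fq$ is an ideal of $\fg$, since $\fh$ has an $\fh$-stable complement. Put $\bar\fg=\fg/\fn$ and $\bar\fh=\fh/\fn$. Then $\bar\fh$ is the Mumford--Tate Lie algebra of $\fq$. As an $\bar\fh$-module,
$$\bar\fg=\bar\fh\oplus\ft\oplus\fq_0,$$
where $\fq_0$ is trivial and $\ft$ is of K3 type without Hodge classes. Let $K=\End(\ft)$ and $n=\dim_K\ft$. Let $\sigma$ run over the embeddings of the maximal totally real subfield of $K$. By Fact \ref{Zarhin}, $\bar\fh_\C=\prod\fh_\sigma$ and $\ft_\C=\bigoplus\ft_\sigma$.

\medskip\noindent\emph{Step 2: the pair $(\bar\fg,\bar\fh)_\C$ is a power of $(\so_{j+1},\so_j)$ with $j\geq2$, or of $(\gl_{n+1},\gl_n)$. In the second case the traces of the factors are weights of $\fg$ on $V$.}

Suppose that $K$ is totally real, so $\fh_\sigma=\so(\ft_\sigma)$ and $n\geq3$. Then $\bar\fh$ is semisimple, hence so is $\bar\fg$. Take $\ft\oplus\fq_0$ orthogonal to $\bar\fh$ for the Killing form. The centralizer $\fq_0$ of $\bar\fh$ acts on each $\ft_\sigma$ by a skew-symmetric scalar, that is, by zero. So $\fq_0$ is an ideal commuting with $\bar\fh$. As $\bar\fh$ generates $\bar\fg$ as an ideal, $\fq_0=0$. Now $\fs_\sigma=\fh_\sigma\oplus\ft_\sigma$ is a subalgebra, being the centralizer of the other factors of $\bar\fh_\C$. For $\sigma\neq\sigma'$, the irreducible module $\ft_\sigma\otimes\ft_{\sigma'}$ does not occur in $\bar\fg_\C$, so $[\ft_\sigma,\ft_{\sigma'}]=0$. Thus $\bar\fg_\C=\prod\fs_\sigma$. A compact form of $(\fs_\sigma,\fh_\sigma)$ defines a compact simply connected homogeneous Riemannian $n$-manifold with linear isotropy group $\mathrm{SO}(n)$. It has constant curvature, so it is a sphere. Comparing dimensions gives $(\fs_\sigma,\fh_\sigma)=(\so_{n+1},\so_n)$.

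Suppose that $K$ is CM, so $\ft_\sigma=R_\sigma\oplus R_\sigma^\vee$ and $\fh_\sigma=\gl(R_\sigma)$. Let $e_\sigma\in\fh_\sigma$ be the identity of $R_\sigma$. The nonzero eigenvalues of $\mathrm{ad}(e_\sigma)$ on $\bar\fg_\C$ are $1$ and $-1$, with eigenspaces $R_\sigma$ and $R_\sigma^\vee$. As $R_\sigma$ is irreducible, exactly one simple ideal $\fs_\sigma$ is not centralized by $e_\sigma$, and $\fs_\sigma=R_\sigma^\vee\oplus\mathfrak l\oplus R_\sigma$. The kernel of the action of $\mathfrak l$ on $R_\sigma$ is an ideal, hence zero. The projection of $\fh_\sigma$ to $\mathfrak l$ already induces all of $\gl(R_\sigma)$, so $\mathfrak l=\gl(R_\sigma)$. Reading off the roots gives $\fs_\sigma=\pgl(R_\sigma\oplus\C)$. The other factors of $\bar\fh_\C$ act trivially on $R_\sigma$, so they project to zero in $\fs_\sigma$. The $\fs_\sigma$ are therefore distinct, and they exhaust the nontrivial $\bar\fh$-constituents of $\bar\fg_\C$. As $\bar\fh$ generates $\bar\fg$ as an ideal, there is no other simple ideal, and $\bar\fh^{\rm ab}\to\bar\fg^{\rm ab}$ is onto. There are two cases.

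If $K$ embeds in $L$, then $\bigwedge^n_K\ft$ is one of the summands $K_\iota$ of $V$. The trace characters of the $\fh_\sigma$ then extend to $\bar\fg_\C$, as weights on $K_\iota$. So $\bar\fh^{\rm ab}\simeq\bar\fg^{\rm ab}$, and the pair is a power of $(\gl_{n+1},\gl_n)$.

Suppose that $K$ does not embed in $L$. The group $\Aut(\C/L)$ preserves each $\fs_\sigma$ but fixes no embedding of $K$, so one of its elements sends $e_\sigma$ to $-e_\sigma$. Now $e_\sigma$ is a rational cocharacter of a quotient of $G$. Since $G$ splits over $L$, its conjugacy class is stable under $\Aut(\C/L)$. Hence $e_\sigma$ is conjugate to $-e_\sigma$. In $\pgl_{n+1}$ this forces $n=1$. It also forces each $e_\sigma$ to vanish in $\bar\fg^{\rm ab}_\C$, so $\bar\fg^{\rm ab}=0$. The pair is a power of $(\pgl_2,\gl_1)=(\so_3,\so_2)$.

\medskip\noindent\emph{Step 3: a rational representation.}
Let $\mathcal R$ be the set of standard representations of the factors in Step 2, together with their duals. By Fact \ref{Branching} with $r=1$, these are the nontrivial irreducible $\fg_\C$-modules of least dimension with nonzero $\fh$-invariants, and in each the invariants form a line. So $\mathcal R$ is stable under $\Aut(\C)$. The intersection of the annihilators of these lines in the enveloping algebra is therefore a left ideal defined over $\Q$. The quotient by it is a rational $\fg$-module $U$ with $U_\C=\bigoplus_{P\in\mathcal R}P$.

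Up to trivial summands, $U_\C\simeq\ft_\C$ as $\fh$-modules. So $E_x$, and hence every $E_y$ with $y\in D$, defines a Hodge structure of K3 type on $U$. Moreover the annihilator of $U^\fh$ in $\fg$ is $\fh$. Each $P\in\mathcal R$ has dimension at most $\dim\fg$. The centre of $\fg$ acts on it by $0$ or by $\pm\chi/(n+1)$, where $\chi$ is a weight on $V$. Thus only finitely many modules $U$ arise as $t$ varies, and each integrates to a connected group with an isogeny onto $G$. In particular $U$ has a $\fg$-invariant polarization, by the criterion of Cartan involutions \cite[\S2]{De}.

\medskip\noindent\emph{Step 4: the variations.}
After passing to a cover, the monodromy of $\cV$ lifts to an arithmetic subgroup of $G^{sc}(\Q)$. Each $U$ then gives a local system with a lattice. With the Hodge structures above, pulled back along the period map, it is a variation $\cU$ of K3 type. The generic Mumford--Tate Lie algebra of $\cV\oplus\cU$ is the image of $\fg$. At $t$ the space $U^\fh$ consists of Hodge classes. So an element of $\fg$ killing the Hodge classes of $\cU_t$ lies in $\fh\subset\fa$, and kills those of $\cV_t$.
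\end{proof}

\section{Families over finitely generated fields}\label{Sec:Arith}

\subsection{Divisors with $c\geq2$}
Keep the notation of \ref{Sec:Not}, and assume that the algebraic monodromy group $M$ is connected. Let $\Phi_j$ be the partial period map attached to the $\Q$-simple factor $\fm_j\subset\fm$. It is not constant, because monodromy is infinite on $\fm_j$. By \cite[Thm.~1.1]{BBT}, it is the composite of a dominant algebraic morphism $T\to Y_j$ and a closed analytic immersion.

Let $D_M\subset D$ be the $M(\mathbb R)^+$-orbit containing the periods, and $\check D_M$ its compact dual. A weak Mumford--Tate subdomain is the orbit of a point $x$ under the real points of a normal $\Q$-subgroup of the Mumford--Tate group of $x$. We use the following case of the Ax--Schanuel theorem.

\begin{fact}[{\cite[Thm.~1.1]{BT}}]\label{AS}
Let $\Lambda$ be an irreducible analytic germ in $T$ whose periods lie in an irreducible algebraic subvariety $Z\subset\check D_M$. If $\mathrm{codim}_T\Lambda<\mathrm{codim}_{\check D_M}Z$, then the periods of $\Lambda$ lie in a proper weak Mumford--Tate subdomain of $D_M$.
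\end{fact}

\noindent If $\Lambda$ contains a Hodge generic point, this subdomain is an orbit of a normal subgroup of $G$ whose Lie algebra misses some $\fm_j$. Then $\Phi_j$ is constant on $\Lambda$.

\begin{lemma}\label{Divisors}
All but finitely many prime divisors $Z\subset T$ satisfy one of the following:
\begin{enumerate}
\item $c(t)\leq1$ for very general $t\in Z(\C)$;
\item $Z$ is a component of a fibre of some $\Phi_j$ with $\dim Y_j=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that distinct prime divisors $Z_1,Z_2,\dots$ satisfy neither. Put $r=\dim V$. Let $\mathbf F\to T$ be the total space of the algebraic vector bundle $F^0$ of $\cV^{\oplus r}$. For $(t,w)\in\mathbf F$, set $c(t,w)=\dim(\fm_\C w\bmod F^0_t)$. The Gauss--Manin connection has regular singularities, so flat subbundles and flat sections are algebraic. In particular $\{c\geq2\}$ is Zariski open in $\mathbf F$.

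Choose $w_n\in V^r$ spanning the Hodge classes at a very general point of $Z_n$. The monodromy of the smooth locus of $Z_n$ preserves the positive definite lattice of these classes, so $w_n$ has a finite orbit. It therefore sweeps out an irreducible horizontal algebraic subvariety $\widetilde Z_n\subset\mathbf F$ of dimension $\dim T-1$. By (\ref{c}), $\widetilde Z_n$ meets $\{c\geq2\}$. Let $\mathbf I\subset\mathbf F$ be minimal among the closed subsets containing infinitely many $\widetilde Z_n$, and discard the other indices. Then $\mathbf I$ is irreducible and dominates $T$, and each of its dense open subsets meets almost all $\widetilde Z_n$.

Let $\mathbf I^\circ$ be a smooth dense open subset on which $c\geq2$, and on which the horizontal tangent vectors form a subbundle $\mathcal F$ of the tangent bundle. Locally, $\mathcal F$ is the kernel of the differential of the map $\mathbf I^\circ\to V_\C^r$ given by a flat trivialization. So it is integrable, and its leaves are immersed in $T$. It contains the tangent spaces of the $\widetilde Z_n$, so its rank is at least $\dim T-1$.

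If some $d\Phi_j$ vanished identically on $\mathcal F$, we would have $\dim Y_j=1$, and $\Phi_j$ would be constant on almost all $Z_n$. This is excluded. So we can choose $(t,w)\in\mathbf I^\circ$, with $t$ Hodge generic, at which no $d\Phi_j$ vanishes on $\mathcal F$. The leaf through $(t,w)$ gives a germ $\Lambda\subset T$ of codimension at most $1$ on which no $\Phi_j$ is constant. Its periods lie in $\{y\in\check D_M:w\in F^0_y\}$. At the period of $t$, the equations of this locus have differential of rank $c(t,w)\geq2$. So its components through that point have codimension at least $2$. This contradicts Fact \ref{AS}.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}
Part (3) is Theorem \ref{ThB} (1) for $f_\infty$. For (1) and (2), let $\mathcal X\to\cS\to\cB$ be a model. Let $T$ be a cover of a component of $\cS_\C$ on which the algebraic monodromy group is connected.

The closure of $s\in|S|$ in $\cS$ is a prime divisor with function field $k(s)$. Over $\C$ it has $e(s)$ irreducible components. They are conjugate under $\Aut(\C)$, so each has degree at least $[k(s):k]/e(s)$ over the component of $\cB_\C$ that it dominates. Let $Z_s$ be a component of its preimage in $T$. Distinct points $s$ give distinct divisors $Z_s$. A very general $t\in Z_s(\C)$ lies over $s$, so $\Ob(X_t)=\Ob_s$.

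By Theorem \ref{ThB} (1), $\Ob_s$ is bounded on the set of $s$ such that $Z_s$ satisfies Lemma \ref{Divisors} (1). Under the assumption of (2), this set omits only finitely many points. This proves (2).

In general, the number of isolated points in the fibres of the morphisms $T\to Y_j\times\cB_\C$ is bounded by some $d_0$. Suppose that $Z_s$ satisfies Lemma \ref{Divisors} (2), with image $y\in Y_j$. The points of $Z_s$ over a general point $b$ of its image in $\cB_\C$ are isolated in the fibre over $(y,b)$. Hence
$$[k(s):k]\leq d_0\,e(s).$$
So the remaining points with $e(s)\leq e$ have bounded degree, and Fact \ref{CP} bounds $\Ob_s$ on them. This proves (1).

For the last assertion, Step 3 of the proof of Proposition \ref{Codim1} shows that if $c(t)=1$ for some $t$, then $D$ has a factor which is the Mumford--Tate domain of a Hodge structure of K3 type. By Fact \ref{Zarhin}, this factor is a ball or of type IV (a product of two discs in dimension $2$). If there is no such factor, Lemma \ref{Divisors} (1) for $Z_s$ means $c(t)=0$. The algebraic classes of $X_{\bar s}$ are then fixed by the connected geometric monodromy group of $\cS$, hence by that of $S$. Under $\VS(f_\infty,i)$ they have the same $\Q$-span as the algebraic classes of the geometric generic fibre. The latter form a fixed sublattice of $V^a_s$ by specialization, which gives (\ref{Goal}), as in \cite[\S2.2]{CP}. So Theorem \ref{ThB} is not needed in this case.\qed

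\subsection{Proof of Theorem \ref{ThC} and Corollary \ref{Cor}}

\subsubsection{Non-CM points}\label{Sec:NonCM}
Let $\varphi(t)$ be a non-CM point. Suppose first that $\dim D'\leq2$. The Mumford--Tate group of $\varphi(t)$ fixes the Hodge classes of $\cV_t$, and its orbit in $D'$ has positive dimension. By (\ref{c}), $c(t)\leq1$, so Theorem \ref{ThB} (1) applies.

In the Siegel case, pass to a cover on which $\varphi$ defines an abelian scheme $A_0\to T$, with relative first cohomology $\mathcal H$. Take
$$\fg=\mathfrak{sp}_4,\qquad A=A_0\times_TA_0^\vee,\qquad\cW=\End(\mathcal H),$$
and let $\fh_t$ be the Lie algebra of the Hodge group of $A_{0,t}$. Then $\fg_\C=\so_5$ and $W_\C=\C\oplus P_{(1,0)}\oplus P_{(1,1)}$. By the list of Hodge groups of abelian surfaces \cite{MZ}, $\fh_{t,\C}$ is conjugate to a standard $\so_5$, $\so_4$ or $\so_3$, or to $\fsl_2\times\gl_1\subset\fsl_2\times\fsl_2=\so_4$. The first three give $W_\C$-tame pairs by Proposition \ref{Tame}, since $\bigwedge^\bullet\C^5\simeq W_\C^{\oplus2}$.

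For the last, the restriction of $P_{(a,b)}$ to $\so_4$ is
$$\bigoplus_{a\geq u\geq b\geq|v|}\mathrm{Sym}^{u+v}\C^2\boxtimes\mathrm{Sym}^{u-v}\C^2\qquad(u,v\in a+\Z).$$
Its $(\fsl_2\times\gl_1)$-invariants form a line if $a,b\in\Z$, and vanish otherwise. So every limit $N$ of $W_\C^{\fh_t}$ contains nonzero vectors $z_1\in P_{(1,0)}$ and $z_2\in P_{(1,1)}$. For $a,b\in\Z$, the Cartan product $z_1^{a-b}z_2^b$ is a nonzero element of $P_{(a,b)}(N)$. This pair is therefore tame too, and Proposition \ref{Criterion} applies.

\subsubsection{CM points of bounded degree}
Compose $\varphi$ with the map to the adjoint Shimura variety. The latter is of abelian type, since its group is $\mathrm{PGSp}_4$ or has only factors of type $A$. The resulting morphism $\varphi^{\rm ad}$ and the cover $T$ are defined over a finitely generated subfield $k'\subset\C$ containing $k$. A point $t$ above $|S|^{\leq d}$ has bounded degree over $k'$. If $\varphi^{\rm ad}(t)$ is CM, it is algebraic, and so has bounded degree over $\Q$. A Shimura variety of abelian type has only finitely many CM points of bounded degree \cite[\S3]{OS}. Hence these $t$ lie in finitely many fibres of $\varphi^{\rm ad}$. Stratify those fibres by smooth connected varieties. On each stratum the period map is constant, so $c=0$ for the restricted family, and the obstruction is bounded. This proves Conjecture \ref{Conj} for $f$.

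\subsubsection{Curves}
Let $S$ be a curve. If $\varphi^{\rm ad}$ is constant, then $c=0$. If the closure of its image is a curve which is not special, it contains finitely many CM points, by the Andr\'e--Oort conjecture for Shimura varieties of abelian type \cite{Ts}. We then conclude by \ref{Sec:NonCM}. If it is a special curve, then $\dim D\leq1$, so $c\leq1$ everywhere. This completes the proof of Theorem \ref{ThC}.

\subsubsection{The unconditional case}
In Corollary \ref{Cor} we are in the Siegel case, where $A_0$ is the given abelian scheme or the relative Jacobian. The Hodge conjecture holds for all powers of an abelian surface \cite{MZ}. For a curve $C$ of genus $2$ with Jacobian $J$, it also holds for $C^n\times J^m$, because the cohomology of $J^{n+m}$ surjects onto that of $C^n\times J^m$. So $\AV^0$ holds for all $A^m\times_TX$ and their base changes.

These are the only instances used above, except at the CM points of a special curve. There we apply Proposition \ref{Criterion} directly, with the same $A$ and $\cW$. Let $\fg$ be the Lie algebra of the generic Hodge group of $A_0$, and let $\fh_t$ be as before. If $\fg_\C=\fsl_2$, the pair $(\fg,\fh_t)_\C$ is $(\so_3,\so_2)$. Otherwise $A_0$ is isogenous, on a cover, to $E\times E_0$, where $E_0$ is a constant CM elliptic curve. If $E_t$ is not isogenous to $E_0$, the pair is $(\so_3,\so_2)\times(\gl_1,\gl_1)$. If it is, the pair is $(\gl_2,\gl_1)$, and the standard representation and its dual make up $\Hom(\SH^1(E_0),\SH^1(E_t))_\C\subset W_\C$. As $W$ also contains the adjoint representation, these pairs are $W_\C$-tame by Proposition \ref{Tame}. They fall into finitely many conjugacy classes, and the corollary follows.\qed

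\begin{thebibliography}{An96b}

\bibitem[An92]{An92} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem[An96a]{An96} Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem[An96b]{An96b} Y. Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996).

\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. 232 (2023).

\bibitem[BT]{BT} B. Bakker and J. Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019).

\bibitem[BKU]{BKU} G. Baldi, B. Klingler and E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024).

\bibitem[BD]{BD} F. Barroero and G. A. Dill, \emph{Distinguished categories and the Zilber--Pink conjecture}, preprint (2021).

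\bibitem[Ca]{Ca} A. Cadoret, \emph{Degeneration locus of $\Q_p$-local systems: conjectures}, Expo. Math. 41 (2023).

\bibitem[CP]{CP} A. Cadoret and A. Pirutka, \emph{Uniform bounds for obstructions to the integral Tate conjecture}, arXiv:2410.21010.

\bibitem[CT]{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Ge]{Ge} S. Gelbart, \emph{A theory of Stiefel harmonics}, Trans. Amer. Math. Soc. 192 (1974).

\bibitem[GW]{GW} R. Goodman and N. Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.

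\bibitem[GGK]{GGK} M. Green, P. Griffiths and M. Kerr, \emph{Mumford--Tate groups and domains}, Ann. of Math. Studies 183, Princeton, 2012.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[Mo]{Mo} B. Moonen, \emph{On the Tate and Mumford--Tate conjectures in codimension $1$ for varieties with $h^{2,0}=1$}, Duke Math. J. 166 (2017).

\bibitem[MZ]{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999).

\bibitem[OS]{OS} M. Orr and A. Skorobogatov, \emph{Finiteness theorems for K3 surfaces and abelian varieties of CM type}, Compos. Math. 154 (2018).

\bibitem[Ts]{Ts} J. Tsimerman, \emph{The Andr\'e--Oort conjecture for $\mathcal A_g$}, Ann. of Math. 187 (2018).

\bibitem[Za]{Za} Yu. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\end{thebibliography}

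\end{document}
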